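\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lP}{\underline{\mathbb{P}}}
\newcommand{\uP}{\overline{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}

\title{A sharp bound on the critical density of\\ biased activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the critical density $\mu_c$ of activated random walk on $\Z^d$ with sleeping rate $\lambda$. For every transient jump distribution, and in particular for every biased one, we prove that $\mu_c\le \lambda G/(1+\lambda G)$, where $G$ is the Green's function at the origin. Equality holds exactly when the walk cannot come back to a site it has left. For every other biased walk of finite range, the two sides differ by a quantity of order $\lambda^2/(1+\lambda)^4$, uniformly in $\lambda$, and we find the second-order expansion of $\mu_c$ both as $\lambda\to0$ and as $\lambda\to\infty$. It follows that, for nearest-neighbour jumps on $\Z$, the critical density is not an algebraic function of the sleeping rate and the bias.

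\section{Introduction}
Activated random walk (ARW) is a conservative particle system on $\Z^d$ whose particles are either active or asleep. An active particle jumps at rate $1$, with increments drawn from a \textit{jump distribution} $p(\cdot)$. When it is alone at its site, it falls asleep at the \textit{sleeping rate} $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle lands on its site and wakes it. At time zero each site independently hosts one active particle with probability $\mu$, and is empty otherwise.

The system \textit{fixates} if every finite set is eventually free of active particles, and it \textit{stays active} otherwise. The two behaviours are separated by the \textit{critical density} \cite{RS},
$$\mu_c=\inf\{\mu\in[0,1]:\ \PP(\text{ARW stays active})>0\}.$$

Let $X$ be a discrete-time random walk from the origin with jump distribution $p$. For $K\subset\Z^d$ let $\ell_K$ be the number of times $n\ge0$ with $X_n\in K$, write $\ell_0=\ell_{\{0\}}$, and set
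$$F_K=\EE\big[(1+\lambda)^{-\ell_K}\big],\qquad G=\EE[\ell_0].$$
The walk is transient when $G<\infty$. This is the case if $p$ is \textit{biased}, that is, has a non-zero mean.

For biased $p$ with finite support, Taggi \cite{T16} proved that $\mu_c\le1-F_{\mathcal H}$ if $d=1$ and $\mu_c\le1/(1+F_{\mathcal H})$ if $d\ge2$, where $\mathcal H\ni0$ is a half-space which the walk eventually leaves. Rolla and Tournier \cite{RT} extended the first bound to all dimensions. Stauffer and Taggi \cite{ST} proved that $\mu_c\ge\lambda/(1+\lambda)$, and their method of weak stabilization led to upper bounds for all transient walks. Taggi \cite{T19} showed that $\mu_c<1$, by an estimate which together with Jensen's inequality gives the first bound below. The second is due to Junge, Kaufman and Meisel \cite{JKM}:
\begin{equation}\label{eq:old}
\mu_c\le1-(1+\lambda)^{-G},\qquad \mu_c\le\frac{\lambda}{1+\lambda}+\frac{\lambda(G-1)}{(1+\lambda)^2}.
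\end{equation}
Kaufman and Meisel \cite{KM} then found the first-order behaviour for transient walks: $\mu_c\sim\lambda G$ as $\lambda\to0$, and $1-\mu_c\sim1/(\lambda G)$ as $\lambda\to\infty$. For recurrent simple random walks, which we do not treat, see \cite{AFG,HRR}.

Our main result is that the half-space in the bound of \cite{T16,RT} can be replaced by a single point. Since $\ell_0$ is geometric with mean $G$,
$$b:=1-F_{\{0\}}=\frac{\lambda G}{1+\lambda G}.$$

\begin{theorem}\label{thm:main}
For every $d\ge1$, every transient jump distribution on $\Z^d$ and every $\lambda>0$,
$$\mu_c\le\frac{\lambda G}{1+\lambda G}.$$
\end{theorem}

This implies all the upper bounds above. When $G>1$ it is strictly better than both bounds in \eqref{eq:old} at every $\lambda$.

The next two theorems measure the gap $\Gamma(\lambda):=b-\mu_c$. For $y\ne0$ let $\alpha_y$ be the probability that $X$ visits $y$. Then $\beta_y:=\alpha_{-y}$ is the probability that a walk from $y$ visits the origin. Put
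$$B=\sum_{y\ne0}\alpha_y\beta_y .$$
Thus $B=0$ means that the walk cannot come back to a site it has left. Moreover $G^2(1+B)=\sum_n(n+1)\PP(X_n=0)$, so $B<\infty$ for every biased $p$ with finite support.

\begin{theorem}\label{thm:gap}
Let $p$ be transient. If $B=0$, then $\mu_c=\lambda G/(1+\lambda G)$ for all $\lambda$. If $B\in(0,\infty]$, there is $c=c(p)>0$ such that, for all $\lambda>0$,
$$c\,\frac{\lambda^2}{(1+\lambda)^4}\ \le\ \frac{\lambda G}{1+\lambda G}-\mu_c\ \le\ G^3B\,\frac{\lambda^2}{(1+\lambda)^4}.$$
\end{theorem}

We allow $p(0)>0$, so every value of $G$ is taken by a walk with $B=0$. In this sense Theorem \ref{thm:main} is the best possible bound in terms of $\lambda$ and $G$.

\begin{theorem}\label{thm:second}
Let $p$ be transient with $B<\infty$, for instance biased with finite support. Then
\begin{align*}
\lim_{\lambda\to0}\lambda^{-2}\,\Gamma(\lambda)&=C_0:=G^2\sum_{y\ne0}\alpha_y\beta_y^2,\\
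\lim_{\lambda\to\infty}\lambda^{2}\,\Gamma(\lambda)&=C_\infty:=\frac1{G^2}\sum_{y\ne0}\frac{\alpha_y(1-\alpha_y)\beta_y^2}{(1-\alpha_y\beta_y)^2}.
\end{align*}
\end{theorem}

One might hope that a more elaborate expression of the same kind gives $\mu_c$ exactly. Our last theorem excludes any algebraic formula, already in the simplest case.

\begin{theorem}\label{thm:line}
Let $d=1$, $p(1)=q$ and $p(-1)=1-q$, with $q\in(\frac12,1)$. Put $m=2q-1$ and $t=(1-q)/q$. Then $\mu_c<\lambda/(\lambda+m)$ for all $\lambda$, and
\begin{align*}
\mu_c&=\frac\lambda m-\frac{1+t+t^2}{1-t^2}\,\frac{\lambda^2}{m^2}+o(\lambda^2)&&\text{as }\lambda\to0,\\
\mu_c&=\frac{\lambda}{\lambda+m}-\frac{m^2}{\lambda^2}\sum_{k\ge1}\frac{t^k}{1-t^k}+o(\lambda^{-2})&&\text{as }\lambda\to\infty.
\end{align*}
No non-zero polynomial in three variables vanishes at $(\lambda,q,\mu_c)$ for all $\lambda>0$ and $q\in(\frac12,1)$.
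\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:main} applies unchanged to any i.i.d.\ initial configuration of active particles. The lower bounds on $\Gamma$ in Theorem \ref{thm:second} are proved for all transient walks. For simple random walk on $\Z^3$ both series diverge, so $\lambda^{-2}\Gamma(\lambda)\to\infty$ as $\lambda\to0$ and $\lambda^{2}\Gamma(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{remark}

Section \ref{sec:words} outlines the arguments and Section \ref{sec:DF} sets up the Diaconis--Fulton representation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:lower} bounds $\mu_c$ from below, and Section \ref{sec:refined} supplies the matching upper bounds. Theorem \ref{thm:line} is deduced in Section \ref{sec:line}.

\section{A few words on the proofs}\label{sec:words}
As in \cite{ST,T19}, a finite set $V$ can be stabilized in rounds, after each of which a lone particle at a given site $x$ has one chance to fall asleep. If $N$ is the number of chances, then $x$ ends up occupied with probability $1-\EE[(1+\lambda)^{-N}]$, and $\EE[N]\le G$ by \cite{T19}. Theorem \ref{thm:main} is what one would obtain if $N$ were geometric. A bound on the mean cannot give it, since by convexity the worst case is a nearly constant $N$.

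We do not estimate the law of $N$. We use instead that every missed chance is a jump out of $x$. A high probability of occupation therefore forces many jumps, whereas by conservation of mass many jumps mean that few particles remain. To make this precise, we let particles sleep only on a subset $A\subset V$, and compare $A$ with $A\setminus\{x\}$. The result is a closed system of linear inequalities, indexed by the pairs $(A,x)$, which obeys a maximum principle. This is the main new step.

The argument discards the jumps made from $x$ while it hosts a second particle. Keeping some of them bounds $\Gamma$ from below. For the opposite bound we follow a tagged particle from $x$, as in \cite{JKM,KM}, together with a particle that it wakes. The two computations give the same constants.

\section{Diaconis--Fulton representation}\label{sec:DF}
Write $\sigma=\lambda/(1+\lambda)$ and $\theta=1/(1+\lambda)$. In the representation of \cite{RS}, each site $x$ carries a stack of independent instructions, equal to ``sleep'' with probability $\sigma$ and to ``jump to $y$'' with probability $\theta p(y-x)$. Let $J_x(k)$, $k\ge1$, be the destination of the $k$-th jump instruction. Let the \textit{mark} $s_x(k)$, $k\ge0$, be $1$ if that instruction is immediately followed by ``sleep'' (for $k=0$, if the stack begins with ``sleep''), and $0$ otherwise. All these variables are independent, and the marks are Bernoulli with mean $\sigma$.

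A \textit{system} consists of a finite set $V\subset\Z^d$, a configuration $\eta\in\mathbb N_0^V$ independent of the stacks, and a type for each site of $V$: \textit{ordinary}, \textit{type $0$} or \textit{type $1$}. In these three cases, the \textit{capacity} $\kappa_x(k)$ equals $s_x(k)$, $0$ and $1$ respectively. The $k$-th \textit{toppling} of $x$ moves a particle from $x$ to $J_x(k)$, and particles leaving $V$ are removed. A site which has been toppled $k$ times is \textit{unstable} if it hosts more than $\kappa_x(k)$ particles, and toppling it is then \textit{legal}. We call $v\in\mathbb N_0^V$ \textit{stabilizing} if, for all $x\in V$,
$$\eta^v(x):=\eta(x)-v(x)+\sum_{y\in V}\#\{1\le k\le v(y):J_y(k)=x\}\ \le\ \kappa_x(v(x)).$$
Let $Q=(p(y-x))_{x,y\in V}$ and $G_V=(I-Q)^{-1}$, so that $0\le G_V(x,y)\le G$. Functions on $V$ are treated as row vectors, except for the column vector $e=(I-Q)\one\ge0$, which satisfies $G_Ve=\one$.

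\noindent\textit{\textbf{Properties.}} The four lemmas of this section are essentially known; see also \cite{Rolla}. We include the short proofs of the versions involving types.

\begin{lemma}[Abelian property]\label{lem:abelian}
Almost surely, every maximal sequence of legal topplings is finite and topples each site $x$ the same number $u(x)$ of times. The \emph{odometer} $u$ is the smallest stabilizing vector. It has finite mean given $\eta$, and lowering the capacities cannot decrease it.
\end{lemma}
\begin{proof}
Let $v$ be stabilizing. If a legal sequence has reached toppling counts $w\le v$ with $w(x)=v(x)$, then $\eta^w(x)\le\eta^v(x)\le\kappa_x(w(x))$, so $x$ is stable. Hence no legal sequence exceeds $v$. Moving the particles out of $V$ one at a time produces a stabilizing vector with mean $\eta G_V$. Finally, the counts of a maximal legal sequence are stabilizing. All the claims follow.
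\end{proof}

Let $S$ be the set of sites occupied at the end, and put $U(x)=\EE[u(x)]$ and $\rho(x)=\PP(x\in S)$. Each toppling uses a fresh jump instruction, so for deterministic $\eta$ we have $\rho=\eta-U+UQ$, that is,
\begin{equation}\label{eq:balance}
U=(\eta-\rho)G_V .
\end{equation}

\begin{lemma}[Adding a particle, cf.\ \cite{T19}]\label{lem:add}
For fixed types, $U^{\eta+\delta_y}\le U^\eta+G_V(y,\cdot)$. Consequently $\EE|S|$ is non-decreasing in $\eta$.
\end{lemma}
\begin{proof}
Move the extra particle out of $V$, ignoring the capacities, and let $w$ count these topplings. Then $\EE w=G_V(y,\cdot)$, and the stacks shifted by $w$ have the original law. If $\tilde u$ is the odometer of $\eta$ for the shifted stacks, then $w+\tilde u$ is stabilizing for $\eta+\delta_y$. This proves the inequality. By \eqref{eq:balance} it reads $\rho^\eta G_V\le\rho^{\eta+\delta_y}G_V$, and multiplying by $e$ gives the second claim.
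\end{proof}

When all sites are ordinary we recover ARW in $V$. A legal toppling reads the stack up to its next jump instruction, and at the end each remaining particle reads ``sleep''. Let $V_L=[-L,L]^d\cap\Z^d$.

\begin{lemma}[Criteria for activity]\label{lem:criteria}
Let all sites be ordinary and let $\eta$ be i.i.d.\ with mean $\mu$.
\begin{enumerate}
\item[(i)] \textup{\cite{RS}} ARW stays active with probability $0$ or $1$. In the second case, $u(x)\uparrow\infty$ almost surely as $V\uparrow\Z^d$.
\item[(ii)] \textup{\cite[Proposition 3]{RT}} If, for $V=V_L$, we have $\limsup_L\big(\mu-\EE|S|/|V_L|\big)>0$, then ARW almost surely stays active.
\end{enumerate}
\end{lemma}

Now fix an ordinary site $x$ in any system. \textit{Round $0$} stabilizes the system with $x$ treated as a site of type $1$. If round $j-1$ ends with $x$ occupied, \textit{round $j$} topples $x$ once and then stabilizes again with $x$ treated as a site of type $1$. Let $N$ be the index of the first round which ends with $x$ empty. All these topplings would be legal if $x$ had type $0$, so $N<\infty$. Let $S_j$ be the occupied set after round $j$. For $1\le j\le N$ let $D_j$ be the number of topplings of $x$ in round $j$ other than the first, and let $D_j=0$ for $j>N$. Put
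$$\Delta(x)=\sum_{j\ge1}\theta^j\,\EE[D_j]\ \ge0 .$$

\begin{lemma}[Stabilization in rounds, cf.\ \cite{ST,T19,JKM}]\label{lem:rounds}
For any family $\mathcal E$ of subsets of $V$,
\begin{equation}\label{eq:chances}
\PP(x\in S,\ S\in\mathcal E)=\sigma\sum_{j\ge0}\theta^j\,\PP(N>j,\ S_j\in\mathcal E).
\end{equation}
Moreover, if $U^{(1)}$ is the mean odometer when $x$ is given type $1$, then
\begin{equation}\label{eq:jumps}
U(x)=U^{(1)}(x)+\rho(x)/\lambda+\Delta(x).
\end{equation}
\end{lemma}
\begin{proof}
To stabilize the system, run the rounds and, after each round $j<N$, inspect the current mark of $x$. Stop if it is $1$; otherwise the next round is legal. The rounds do not depend on the marks of $x$, and the inspected marks have distinct indices. They are therefore independent Bernoulli variables, independent of the rounds. This gives \eqref{eq:chances}, and also
$$U(x)=U^{(1)}(x)+\sum_{j\ge1}\theta^j\big(\PP(N\ge j)+\EE[D_j]\big).$$
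By \eqref{eq:chances}, $\sum_{j\ge1}\theta^j\PP(N\ge j)=\theta\rho(x)/\sigma=\rho(x)/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We begin with the maximum principle. We write $A\setminus x$ for $A\setminus\{x\}$.

\begin{lemma}\label{lem:max}
Let $(\Phi_A)_{A\subset V}$ be functions on $V$ such that, for all $A\subset V$ and $x\in V$,
$$\big(\Phi_A(I-Q)\big)(x)\le\lambda\big(\Phi_{A\setminus x}(x)-\Phi_A(x)\big).$$
Then $\Phi_A\le0$ for all $A$.
\end{lemma}
\begin{proof}
We use induction on $|A|$. Let $I_A$ be the diagonal matrix of the indicator of $A$. The vector $\Phi_A(I-Q+\lambda I_A)$ is at most $0$ outside $A$. At $x\in A$ it is at most $\lambda\Phi_{A\setminus x}(x)$, which is at most $0$ by induction. With $M=(I+\lambda I_A)^{-1}$, the matrix $(I-Q+\lambda I_A)^{-1}=\sum_{n\ge0}(MQ)^nM$ has non-negative entries. Hence $\Phi_A\le0$.
\end{proof}

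\begin{proposition}\label{prop:count}
For every finite $V$ and every $\eta$, if all sites are ordinary then $\EE|S|\le b\,|V|$.
\end{proposition}
\begin{proof}
We may take $\eta$ deterministic. For $A\subset V$, let $U_A,\rho_A,\Delta_A$ refer to the system in which the sites of $A$ are ordinary and the others have type $0$. Using \eqref{eq:balance}, define
$$\Phi_A:=(\rho_A-b\one_A)G_V=(\eta-b\one_A)G_V-U_A .$$
Let $x\in A$. Giving $x$ type $0$ produces the same stabilizing vectors as giving it type $1$ and one extra particle. So, in the notation of \eqref{eq:jumps}, Lemma \ref{lem:add} yields $U_{A\setminus x}(x)\le U_A^{(1)}(x)+G_V(x,x)$. Together with \eqref{eq:jumps}, this gives
$$U_{A\setminus x}(x)-U_A(x)\le G_V(x,x)-\rho_A(x)/\lambda-\Delta_A(x).$$
The number $b$ satisfies $(1-b)G=b/\lambda$. Therefore
$$\Phi_A(x)-\Phi_{A\setminus x}(x)=U_{A\setminus x}(x)-U_A(x)-b\,G_V(x,x)\le\frac{b-\rho_A(x)}{\lambda}-\Delta_A(x).$$
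Now $\Phi_A(I-Q)=\rho_A-b\one_A$, which vanishes outside $A$. Hence, for all $x\in V$,
\begin{equation}\label{eq:key}
\big(\Phi_A(I-Q)\big)(x)\le\lambda\big(\Phi_{A\setminus x}(x)-\Phi_A(x)\big)-\lambda\one_A(x)\Delta_A(x).
\end{equation}
Since $\Delta_A\ge0$, Lemma \ref{lem:max} gives $\Phi_V\le0$. Thus $\EE|S|-b|V|=\Phi_V\,e\le0$.
\end{proof}

By Proposition \ref{prop:count} and Lemma \ref{lem:criteria}(ii), ARW stays active for every $\mu>b$. This proves Theorem \ref{thm:main}. \qed

\section{Lower bound}\label{sec:lower}
We first collect some facts about $X$. Let $r=1-1/G$ be its return probability, so that $\PP(\ell_0>j)=r^j$ and $b=\sigma\sum_{j\ge0}(\theta r)^j$. Let $y\ne0$. The walk visits $y$ on average $G\alpha_y$ times, hence on average $\alpha_y$ times before its first return to $0$. It visits $0$ on average $G(1-\alpha_y\beta_y)\ge1$ times before hitting $y$. Decomposing according to the last of these visits, we get
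\begin{equation}\label{eq:rw}
\gamma_y=\frac{\alpha_y}{G(1-\alpha_y\beta_y)},\qquad \PP(\ell_{\{0,y\}}=1)=\frac{1-\alpha_y}{G(1-\alpha_y\beta_y)},
\end{equation}
where $\gamma_y$ is the probability that $X$ hits $y$ before returning to $0$.

We call a sequence of systems \textit{saturated} if two conditions hold. First, every site of $\Z^d$ eventually belongs to $V$ and has an eventually constant type. Second, for every finite $K$, if the sites of $K$ are given type $1$ then $\PP(K\subset S)\to1$. Saturation is preserved by translations and by giving finitely many sites type $1$. A site of type $1$ is never emptied, so the second condition holds if $\eta\equiv1$.

It also holds if all sites are ordinary and $\eta$ is Bernoulli with a density $\mu$ at which ARW stays active. The argument is from \cite{JKM}. Stabilize with $K$ given type $1$. With conditional probability $\sigma^{|K|}$ all current marks in $K$ equal $1$, and then the original system is stable too. If $y\in K$ is empty, it has never been toppled. So $y$ is empty with probability at most $\sigma^{-|K|}\PP(u(y)=0)$, which tends to $0$ by Lemma \ref{lem:criteria}(i).

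We write $\lP$ and $\uP$ for the lower and upper limits of probabilities along a saturated sequence, at fixed $\lambda$. Error terms $o(\cdot)$ and $O(\cdot)$ refer to a subsequent limit in $\lambda$. They may depend on $p$ and on an auxiliary finite set $K$, but not on the sequence. We shall use the following implication:
\begin{equation}\label{eq:transfer}
\begin{gathered}
\text{if }\lP(0\in S)\ge a\text{ along every saturated sequence}\\
\text{with only ordinary sites, then }\mu_c\ge a.
\end{gathered}
\end{equation}
Indeed, suppose that ARW stays active at density $\mu$, and let $\varepsilon>0$. By translation invariance, $\rho(x)\ge a-\varepsilon$ for all $x\in V_L$ beyond some fixed distance from the boundary. Since $\sum_x\rho(x)\le\mu|V_L|$, we get $\mu\ge a-\varepsilon$.

\subsection{The tagged particle}
Consider the rounds at an ordinary origin. We reveal instructions and marks only when they are needed. A mark is inspected only when its site hosts exactly one particle, and if it is $0$ the site is toppled at once. Thus the current mark of a site is either uninspected or known to be $1$. It is uninspected if the site is empty or has just been toppled.

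Tag the particle, if any, left at $0$ by round $0$, and take $X$ independent of that round. We begin round $i$ by moving the tagged particle along the $i$-th excursion of $X$ from $0$. The move ends when the particle is back at $0$, leaves $V$, or is \textit{blocked}, meaning that it is alone at a site $y\ne0$ of current capacity $1$. The round is then completed with fresh instructions. If the tagged particle has returned, it remains at $0$ meanwhile and is used again in round $i+1$. Otherwise the tag is dropped. By Lemma \ref{lem:abelian}, the joint law of $X$ and of the outcomes of the rounds does not depend on the order of the other topplings. We may therefore choose that order separately in each estimate.

\begin{lemma}\label{lem:tag}
Along a saturated sequence in which $0$ is ordinary, $\lP(N>0)=1$, and $\uP(y\notin S_0)\le\theta$ for every ordinary $y\ne0$. For each $j\ge1$ we have $\lP(N>j)\ge r^j-o(1)$ as $\lambda\to0$, and
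\begin{equation}\label{eq:tag}
\lP(N>j,\ \ell_0>j)\ge r^j-\sigma B\,r^{j-1}\sum_{i=1}^j\min\{1,i\theta\}.
\end{equation}
\end{lemma}
\begin{proof}
The first claim is saturation with $K=\{0\}$. For the second, begin round $0$ by stabilizing with both $0$ and $y$ given type $1$. Then $y$ is occupied with probability tending to $1$, and if its current mark is $1$ the round is over. The same argument applies in any later round once the tagged particle has returned: if $y$ is occupied at that moment, it is empty at the end of the round with conditional probability at most $\theta$.

Condition on the first $j$ excursions of $X$ being given finite paths. These eventually lie in $V$. If $N>0$ and the tagged particle is not blocked along them, then $N>j$. Consider a step of the $i$-th excursion landing at $y\ne0$. The particle cannot be blocked there if $y$ has type $0$. If $y$ has type $1$, blocking requires $y\notin S_0$, which has vanishing probability. If $y$ is ordinary, blocking requires that the tag has survived, that $y\notin S_{i-1}$, and that an uninspected mark equals $1$. By the previous paragraph and a union bound over the rounds $0,\dots,i-1$, this has upper probability at most $\sigma\min\{1,i\theta\}$.

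Summing over finitely many paths of total probability close to $r^j$ gives the bound $r^j-o(1)$. The number of steps of the $i$-th excursion landing outside $0$, multiplied by $\one\{\ell_0>j\}$, has mean $r^{j-1}\sum_{y\ne0}\alpha_y\beta_y$. So summing over all paths, with Fatou's lemma, gives \eqref{eq:tag}.
\end{proof}

\begin{proposition}\label{prop:occupied}
Let $y$ be an ordinary site in a saturated sequence.
\begin{enumerate}
\item[(a)] $\lP(y\in S)\ge b-G^3B\sigma^2\theta^2$.
\item[(b)] If $K\not\ni y$ is finite and has no site of type $1$, then $\lP(y\in S,\ S\cap K=\emptyset)\ge(G-o(1))\lambda$ as $\lambda\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $y=0$. By \eqref{eq:chances} and Lemma \ref{lem:tag},
$$b-\lP(0\in S)\le\sigma^2\theta^2B\sum_{j\ge1}\binom{j+1}{2}(\theta r)^{j-1}=\frac{\sigma^2\theta^2B}{(1-\theta r)^3}\le G^3B\sigma^2\theta^2 .$$
For (b), note that sites of type $0$ never belong to $S_j$, and let $z\in K$ be ordinary. Let $u'$ and $u''$ be the odometers when both $0$ and $z$ are given type $1$ and type $0$, respectively. They do not depend on the marks of $z$. Since $u''$ is the odometer $u'$ for the configuration $\eta+\delta_0+\delta_z$, Lemma \ref{lem:add} gives $\EE[u''(z)-u'(z)]\le2G$. After any round, the number of topplings of $z$ lies in $[u'(z),u''(z)]$. So $z\in S_j$ requires a mark equal to $1$ with index in this interval, and $\PP(N>j,\ z\in S_j)\le(2G+1)\sigma$. For fixed $n$, \eqref{eq:chances} now gives
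$$\lP(0\in S,\ S\cap K=\emptyset)\ge\sigma\sum_{j<n}\theta^j\big(r^j-o(1)\big).$$
As $\sum_jr^j=G$ and $n$ is arbitrary, (b) follows.
\end{proof}

Part (a) and \eqref{eq:transfer} give
\begin{equation}\label{eq:gapupper}
\Gamma(\lambda)\le G^3B\,\lambda^2/(1+\lambda)^4 .
\end{equation}
The proposition also applies to $S_0$, which is the final set when $0$ is given type $1$. In particular, suppose that the sequence has no site of type $1$, and fix a finite set $K\ni0$. For the ordinary sites $y\in K\setminus0$, the events $E_y:=\{S_0\cap K=\{0,y\}\}$ are disjoint, and
\begin{equation}\label{eq:Ey}
\lP(E_y)\ge(G-o(1))\lambda\qquad\text{as }\lambda\to0 .
\end{equation}
On $E_y$, no other particle moves as long as the tagged particle stays in $K\setminus y$.

\subsection{Second-order terms}
\begin{proposition}\label{prop:limsup}
If $B<\infty$, then $\limsup_{\lambda\to0}\lambda^{-2}\Gamma(\lambda)\le C_0$ and $\limsup_{\lambda\to\infty}\lambda^2\Gamma(\lambda)\le C_\infty$.
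\end{proposition}
\begin{proof}
By \eqref{eq:transfer} we may work along a saturated sequence with only ordinary sites. Fix a finite set $K\ni0$, and split \eqref{eq:chances} as
\begin{equation}\label{eq:split}
\PP(0\in S)=\sigma\sum_{j\ge0}\theta^j\,\PP(N>j,\ \ell_0>j)+\sigma\sum_{j\ge1}\theta^j\,\PP(N>j\ge\ell_0).
\end{equation}

\textit{Small $\lambda$.} By \eqref{eq:tag}, the lower limit of the first term is at least $b-\sigma^2B\sum_jjr^{j-1}\ge b-\lambda^2G^2B$.

For the second term, let $H_y$ be the event that $X$ hits $y\in K\setminus0$ before leaving $K$, and never visits $0$ afterwards. On $E_y\cap H_y$, unless it is blocked earlier, the tagged particle first reaches $y$ in round $\ell_0$. When its move ends, $0$ is empty and $y$ hosts one particle with an uninspected mark. Move this particle along an independent walk $X'$ from $y$. If it reaches $0$, tag it and keep following $X'$ in the later rounds.

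Let $\ell'$ be the number of visits of $X'$ to $0$, so that $\EE\ell'=G\beta_y$. Let $T$ be the time at which $X$ hits $y$, plus the time of the last visit of $X'$ to $0$ (zero if there is none). Given $E_y$ and these two finite paths, which eventually lie in $V$, the probability that neither particle is blocked along them is at least $\theta^T$. In that case $N\ge\ell_0+\ell'$, so $N>j\ge\ell_0$ for $\ell'$ values of $j$. By \eqref{eq:Ey}, the lower limit of the second term is at least
$$\sigma\sum_{y\in K\setminus0}\lP(E_y)\,\EE\big[\ell'\,\theta^{T+\ell_0+\ell'};H_y\big]\ \ge\ \lambda^2\Big(G^2\sum_{y\in K\setminus0}\PP(H_y)\beta_y-o(1)\Big).$$
As $K\uparrow\Z^d$, $\PP(H_y)\uparrow\alpha_y(1-\beta_y)$. Hence
$$\limsup_{\lambda\to0}\lambda^{-2}\Gamma(\lambda)\le G^2B-G^2\sum_{y\ne0}\alpha_y(1-\beta_y)\beta_y=C_0 .$$

\textit{Large $\lambda$.} Using \eqref{eq:tag} for $j\ge2$, we obtain
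$$b-\lP(0\in S)\le\sigma\theta\,\big(r-\lP(N>1)\big)+O(\theta^3).$$
Proposition \ref{prop:occupied}(a) gives $\uP(y\notin S_0)\le1-b+G^3B\theta^2=(1+o(1))\theta/G$, uniformly in $y\ne0$. In round $1$ the tagged particle can only be blocked outside $S_0$. The first excursion of $X$ visits $y$ and returns to $0$ with probability $\gamma_y\beta_y$. Summing over finite paths as before,
$$\lP(N>1,\ \ell_0>1)\ge r-(1+o(1))\frac\theta G\sum_{y\ne0}\gamma_y\beta_y ,$$
and the last sum is at most $B$.

Suppose now that $\ell_0=1$ and $K\subset S_0$. These events are independent, and $\lP(K\subset S_0)\ge1-|K|\theta$. Let $R$ be the set of sites of $K\setminus0$ visited by $X$ before it leaves $K$. When the tagged move ends, each site of $R$ hosts one particle with an uninspected mark. For $y\in R$, consider the event that $y$ is the only site of $R$ whose mark is $0$. These events are disjoint, and each has conditional probability at least $\theta\sigma^{|K|}$. On such an event the particle at $y$ can be moved until it hits $0$, returns to $y$ or leaves $K$, because it is never alone in the meantime. If it hits $0$, then $N>1$. Thus
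$$\lP(N>1,\ \ell_0=1)\ge(a_K-o(1))\,\theta,\qquad\text{where } a_K\uparrow\sum_{y\ne0}\gamma_y(1-\beta_y)\gamma_{-y}\ \text{ as }K\uparrow\Z^d .$$
Combining these estimates and using \eqref{eq:rw},
$$\limsup_{\lambda\to\infty}\lambda^2\Gamma(\lambda)\le\sum_{y\ne0}\frac{\gamma_y\beta_y}{G}\Big(1-\frac{1-\beta_y}{1-\alpha_y\beta_y}\Big)=C_\infty .$$
This completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:second}}\label{sec:refined}
We return to \eqref{eq:key} and keep its last term. Call a saturated sequence \textit{full} if $\eta\equiv1$, the origin is ordinary and no site has type $1$. We denote by $A$ its limiting set of ordinary sites.

\begin{proposition}\label{prop:pairs}
Fix $\lambda$, and let $c:\Z^d\setminus\{0\}\to[0,\infty)$ have finite support. Suppose that $\liminf\Delta(0)\ge\sum_{y\in A\setminus0}c(y)$ along every full sequence. Then
$$\Gamma(\lambda)\ge\lambda\sum_{y\ne0}c(y)\,F_{\{0,y\}}.$$
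\end{proposition}
\begin{proof}
Let $\varepsilon\in(0,1)$ and $\eta\equiv1$, and use the notation of Section \ref{sec:main}. There is $n$ such that
$$\Delta_A(x)\ge(1-\varepsilon)\sum_{y\in A\setminus x}c(y-x)\qquad\text{whenever }x\in A\subset V\text{ and }x+V_n\subset V.$$
Otherwise, translating counterexamples to the origin and passing to a subsequence along which the types converge, we would obtain a full sequence violating the hypothesis. Take $V=V_L$. Set $c_{xy}=(1-\varepsilon)c(y-x)$ if $x\in V_{L-n}$, and $c_{xy}=0$ otherwise. Summing over ordered pairs, define
$$\Psi_A=\sum_{x,y\in A,\ x\ne y}c_{xy}\,\psi_{xy},\qquad \psi_{xy}=\lambda\,\delta_x\,(I-Q+\lambda I_{\{x,y\}})^{-1}.$$
Since $\psi_{xy}(I-Q)=\lambda\delta_x-\lambda\psi_{xy}I_{\{x,y\}}$, we have for all $z\in V$
$$\big(\Psi_A(I-Q)\big)(z)=\lambda\big(\Psi_{A\setminus z}(z)-\Psi_A(z)\big)+\lambda\one_A(z)\sum_{y\in A\setminus z}c_{zy}.$$
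Adding this to \eqref{eq:key}, we see that Lemma \ref{lem:max} applies to $\Phi_A+\Psi_A$. Hence $\EE|S|\le b|V|-\Psi_V\,e$.

By first-step analysis, $\psi_{xy}\,e=\lambda\,\EE[\theta^{Z}]$, where $Z$ counts the visits to $\{x,y\}$ of a walk from $x$ before it leaves $V$. So $\psi_{xy}\,e\ge\lambda F_{\{0,y-x\}}$, and
$$\limsup_{L\to\infty}\frac{\EE|S|}{|V_L|}\le b-(1-\varepsilon)\lambda\sum_{y\ne0}c(y)F_{\{0,y\}}.$$
By Lemma \ref{lem:add} the same bound holds for Bernoulli $\eta$. Apply Lemma \ref{lem:criteria}(ii) and let $\varepsilon\to0$.
\end{proof}

We make three choices of $c$, none of which requires $B<\infty$. Each rests on the same observation. Once the tagged particle is back at the origin in round $j$, every visit of another particle to the origin in that round causes a toppling counted by $D_j$. Fix a full sequence and a finite set $K\ni0$.

\paragraph*{Any $\lambda$.} If $B>0$, there is an excursion $0,y_1,\dots,y_k,0$ of probability $w>0$, with $k\ge1$ and all $y_i\ne0$. Let $y=y_k$ and suppose $y\in A$, so that $\lP(y\in S_0)\ge\sigma$. Given $S_0\ni y$, with probability at least $w\theta^k$ the tagged particle follows this excursion in round $1$ without being blocked. With conditional probability $\theta p(-y)$, the particle at $y$ then finds a mark $0$ and jumps to the origin, so $D_1\ge1$. We may thus take $c$ supported at $y$, with $c(y)=\sigma\theta^{k+2}w\,p(-y)$. By Proposition \ref{prop:pairs},
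\begin{equation}\label{eq:compact}
\text{if }B>0,\text{ then }\Gamma\text{ is bounded below by a positive continuous function on }(0,\infty).
\end{equation}

\paragraph*{Small $\lambda$.} For $y\in K\setminus0$, let $H'_y$ be the event that $X$ hits $y$ before leaving $K$, and visits $0$ afterwards. Let $y\in A$. On $E_y\cap H'_y$, unless it is blocked, the tagged particle first reaches $y$ in some round $j<\ell_0$ and returns to $0$ in the same round. Next move the particle at $y$ along an independent walk $X'$, which visits the origin $\ell'$ times. Unless it is blocked before its last visit, $D_j\ge\ell'$. Let $T'$ be the total length of the two finite paths involved. As in Proposition \ref{prop:limsup}, the disjointness of the events $E_y$ gives
$$\liminf\Delta(0)\ge\sum_{y\in A\cap K\setminus0}\lP(E_y)\,\EE\big[\ell'\,\theta^{T'+\ell_0};H'_y\big].$$
By \eqref{eq:Ey} we may take $c(y)=(1-o(1))\,\lambda G^2\,\PP(H'_y)\beta_y$ on $K\setminus0$. We have $F_{\{0,y\}}\to1$ as $\lambda\to0$, and $\PP(H'_y)\uparrow\alpha_y\beta_y$ as $K\uparrow\Z^d$. Proposition \ref{prop:pairs} therefore gives
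\begin{equation}\label{eq:small}
\liminf_{\lambda\to0}\lambda^{-2}\Gamma(\lambda)\ge C_0 .
\end{equation}

\paragraph*{Large $\lambda$.} We have $\lP(A\cap K\subset S_0)\ge1-|K|\theta$. On this event the tagged particle cannot be blocked in $K$ during round $1$. Suppose that $X$ returns to $0$ without leaving $K$, and let $R$ be the set of sites of $A\setminus0$ visited by this excursion. When the tagged particle is back, the marks on $R$ are uninspected. A given $y\in R$ is the only site of $R$ with mark $0$ with probability at least $\theta\sigma^{|K|}$, and these events are disjoint. The particle at $y$ can then be moved until it returns to $y$ or leaves $K$, since every other site of $K$ is occupied or has type $0$.

Let $f_K(y)$ be the probability that the first excursion of $X$ visits $y$ and returns to $0$ without leaving $K$. Let $g_K(y)$ be the mean number of visits to $0$ of a walk from $y$ before it returns to $y$ or leaves $K$. As $\Delta(0)\ge\theta\,\EE[D_1]$, we may take $c(y)=(1-o(1))\,\theta^2f_K(y)g_K(y)$ on $K\setminus0$. As $K\uparrow\Z^d$, we have $f_K(y)\uparrow\gamma_y\beta_y$ and $g_K(y)\uparrow\beta_y$. Moreover $\lambda F_{\{0,y\}}\to\PP(\ell_{\{0,y\}}=1)$ as $\lambda\to\infty$. Proposition \ref{prop:pairs} and \eqref{eq:rw} give
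\begin{equation}\label{eq:large}
\liminf_{\lambda\to\infty}\lambda^2\Gamma(\lambda)\ge\sum_{y\ne0}\gamma_y\beta_y^2\,\frac{1-\alpha_y}{G(1-\alpha_y\beta_y)}=C_\infty .
\end{equation}

Theorem \ref{thm:second} follows from \eqref{eq:small}, \eqref{eq:large} and Proposition \ref{prop:limsup}. The upper bound in Theorem \ref{thm:gap} is \eqref{eq:gapupper}, which together with Theorem \ref{thm:main} also settles the case $B=0$. If $B>0$, there is $y$ with $0<\alpha_y\beta_y<1$. Replacing $y$ by $-y$ if necessary, we have $\alpha_y<1$. So $C_0>0$ and $C_\infty>0$, and the lower bound in Theorem \ref{thm:gap} follows from \eqref{eq:compact}, \eqref{eq:small} and \eqref{eq:large}. \qed

\section{Proof of Theorem \ref{thm:line}}\label{sec:line}
Here $G=1/m$, and $\alpha_k=1$ and $\alpha_{-k}=t^k$ for $k\ge1$. Hence $b=\lambda/(\lambda+m)$, $0<B<\infty$, and
$$C_0=\frac1{m^2}\sum_{k\ge1}(t^k+t^{2k}),\qquad C_\infty=m^2\Lambda(t),\qquad\text{where }\Lambda(t):=\sum_{k\ge1}\frac{t^k}{1-t^k}.$$
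The strict inequality and the two expansions follow from Theorems \ref{thm:gap} and \ref{thm:second}.

Suppose that $(\lambda,q,\mu_c)$ satisfies a non-trivial polynomial equation. The change of variables from $(\lambda,q,\mu)$ to $s=1/\lambda$, $t$ and $w=\lambda^2(b-\mu)/m^2$ is birational. So there is a non-zero polynomial $\Pi$ such that $\Pi\big(s,t,\Gamma/(ms)^2\big)=0$ for all $s>0$ and $t\in(0,1)$. Dividing by a power of $s$, we may assume that $\Pi(0,\cdot,\cdot)$ is non-zero. Letting $s\to0$ gives $\Pi(0,t,\Lambda(t))=0$ for all $t\in(0,1)$.

On the other hand, $k(1-t)t^{k/2}\le1-t^k\le k(1-t)$, and so
$$\log\frac1{1-t}\le(1-t)\Lambda(t)\le\log\frac1{1-\sqrt t}.$$
Thus $(1-t)^i\Lambda(t)^j\sim(1-t)^{i-j}|\log(1-t)|^j$ as $t\to1$. These orders of magnitude are different for different pairs $(i,j)$. No non-trivial linear combination of such terms can vanish identically, and we have a contradiction. \qed

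\section{Concluding remarks}
The exact value of $\mu_c$ at a fixed $\lambda$ remains unknown when $B>0$. Theorem \ref{thm:line} excludes an algebraic formula, but not one involving special functions.

Theorem \ref{thm:main} says nothing about recurrent walks, and the constants in Theorem \ref{thm:gap} are not uniform as the bias vanishes in dimensions one and two. The series in Theorem \ref{thm:line} suggest that on $\Z$ the bound $\lambda/(\lambda+m)$ captures both $\mu_c$ and $1-\mu_c$ to leading order when $\lambda\ll m^2$ or $\lambda\gg\log(1/m)$. We have not proved this uniformly in $m$.

Finally, Proposition \ref{prop:count} bounds the probability of occupation on average over $V$. It would be interesting to know whether $\PP(x\in S)\le\lambda G/(1+\lambda G)$ holds at each site of every finite set.

\end{document}
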